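\documentclass[a4paper,10pt]{article}
\title{A short proof of Koszul duality for the Tamarkin-Tsygan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage,palatino}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\Hom{{\mathcal{H}om}}
\newcommand\id{{\mathrm{id}}}
\newcommand\ctimes{\mathbin{\widehat{\otimes}}}
\newcommand\cD{{\mathcal{D}}}

\begin{document}

\maketitle

\hrulefill
\begin{abstract}
We give a short proof of the theorem of E. Herscovich that an Adams connected augmented dg algebra over a field and its Koszul dual $E$ have dual Tamarkin-Tsygan calculi.
A single comparison map is defined on the Hochschild cochains of $E$ with arbitrary coefficients.
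Coefficients in $E$ give the statement for cohomology, and coefficients in the graded dual of $E$ give the one for homology.
The compatibilities with the Gerstenhaber bracket and with the Connes operator then both follow from the formula for the derivative of a geometric series.
\end{abstract}
\hrulefill

\section{Introduction}

The purpose of this note is to reprove, by elementary means, the Koszul duality theorem for Hochschild (co)homology.
Let $A$ be an Adams connected augmented dg algebra over a field, and let $E = E(A)$ be the graded dual of its bar construction.
The theorem asserts that there are isomorphisms $HH^{\bullet}(E) \simeq HH^{\bullet}(A)$ and $HH_{\bullet}(A)^{\#} \simeq HH_{\bullet}(E)$ respecting cup and cap products, Gerstenhaber brackets, Lie actions and Connes operators, and that the cup and cap products can be compared at the level of complexes (see Theorems \ref{theorem:products} and \ref{theorem:calculus}).

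For quadratic Koszul algebras, the duality in homology goes back to B. Feigin and B. Tsygan \cite{FT}.
The isomorphism of cohomology rings was announced by R.-O. Buchweitz in 2003 and lifted to $B_{\infty}$-algebras by B. Keller \cite{Ke03}.
Y. F\'elix, L. Menichi and J.-C. Thomas \cite{FMT} compared the Gerstenhaber algebras of the cobar construction and of the dual of a simply connected coalgebra.
The Hochschild and cyclic homology of cobar constructions and other quasi-free algebras were described by M. Vigu\'e-Poirrier \cite{VP} and by J. Jones and J. McCleary \cite{JM}.
The theorem for the whole calculus is due to E. Herscovich (see \cite{H}, Thms. 4.3 and 4.4 and Rem. 4.5, and the published version \cite{H19}).
It was later adapted to dg rings over $k^{t}$ by Y. Han, X. Liu and K. Wang \cite{HLW}, and to $A_{\infty}$-Koszul algebras by P. Tamaroff \cite{Ta}.
Cohomology alone is also treated by B. Briggs and V. G\'elinas \cite{BG}, and by Keller \cite{Ke19}, whose brief argument rests on a theorem of W. Lowen and M. Van den Bergh.

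The proof in \cite{H} obtains its quasi-isomorphisms from the homotopy theory of the bar and cobar constructions, and builds explicit quasi-inverses from a small bimodule resolution.
It then handles the bracket through unnormalized (co)bar constructions, and the Connes operator through a separate computation.
Our argument needs none of these steps. It rests on three observations.
\begin{itemize}
\item[(a)] Homology is a special case of cohomology with coefficients.
There is one comparison map for each dg $E$-bimodule $N$, and for $N = E^{\#}$ its target is the Hochschild \emph{chain} complex of $A$.
\item[(b)] A three-term recursion shows that every class of $HH^{\bullet}(E,N)$ is represented by an element of $N$ plus a derivation $D : E \rightarrow N$ (see Lemma \ref{lemma:derivations}).
\item[(c)] The identity map of the bar construction of $A$ is a geometric series $Y = (1-y)^{-1}$, so that $DY = Y (Dy) Y$.
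For $N = E$ the right side is Gerstenhaber's insertion of a cochain. For $N = E^{\#}$ it yields Connes' cyclic sum (see Lemma \ref{lemma:series}).
\end{itemize}
Apart from the definition of the calculus, the only result we import is the universal property of the bar construction.

Several ingredients are borrowed.
For $N = E$ the comparison map is the one of \cite{H}, which in turn goes back to \cite{FMT}.
The reduction to elements and derivations is, for $N = E$, part of \cite{FMT}, Thm. 2 of the arXiv version, and our recursion is a matching argument of the kind used in algebraic Morse theory \cite{Sk}.
The description of the bracket by coderivations is due to J. Stasheff \cite{St}.
Computing with the universal twisting cochain, in particular in cyclic theory, follows D. Quillen \cite{Q} and is close to the geometric language of \cite{KS}.
What we contribute is the use of (a) and (c) to merge the two halves of the proof, together with the direct argument for (b).

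One sign deserves mention.
The comparison map respects cup products but \emph{reverses} the bracket, and this sign is not recorded in \cite{H}, Thm. 4.4 (see Remark \ref{remark:sign}).
It does not affect the duality of the calculi, since it disappears upon multiplying classes of degree $n$ by $(-1)^{n}$.

Sections \ref{sec:prel} and \ref{sec:hoch} only fix notation, with the same formulas for the bar construction and the Hochschild operations as in \cite{H}.
The whole proof is in Section \ref{sec:dual}.

\section{Preliminaries on graded spaces and twisting cochains}
\label{sec:prel}

\subsection{Graded spaces and duals}

We work over an arbitrary field $k$.
Vector spaces are $\ZZ \times \ZZ$-graded by a \emph{degree} $|\cdot|$ and a \emph{weight}, differentials have bidegree $(1,0)$, and the Koszul sign rule refers to the degree only.
Elements and maps appearing in formulas are homogeneous.
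We write $\Hom(M,N)$ for the direct sum of the spaces of homogeneous maps, and $M^{\#} = \Hom(M,k)$.
The transpose of a map $T$ is $T^{\#}\xi = (-1)^{|T||\xi|} \xi \circ T$.
If $M$ is finite dimensional in each weight, we identify $M^{\#\#}$ with $M$ by $m(\xi) = (-1)^{|m||\xi|} \xi(m)$, and then $T^{\#\#} = T$.
The dual of a dg bimodule is a dg bimodule with $(r \xi r')(m) = (-1)^{|r|(|\xi|+|r'|+|m|)} \xi(r' m r)$.

For an augmented dg algebra $R$, we denote by $\bar{R}$ the augmentation ideal and by $r \mapsto \bar{r}$ the projection onto it along $k$.
We call $R$ \emph{Adams connected} if $\bar{R}$ is finite dimensional in each weight and its weights are all positive or all negative.

\subsection{Convolution and the bar construction}

Let $C$ be a coaugmented dg coalgebra, $R$ an augmented dg algebra and $N$ a dg $R$-bimodule.
The convolution $(\phi \psi)(c) = (-1)^{|\psi||c_{(1)}|} \phi(c_{(1)}) \psi(c_{(2)})$ makes $\Hom(C,R)$ an augmented dg algebra and $\Hom(C,N)$ a dg bimodule over it.
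The space $N \otimes C$ is also a dg bimodule over $\Hom(C,R)$, with
\begin{equation}
\label{eq:cap}
\phi \cdot (n \otimes c) \cdot \psi = (-1)^{|\psi|(|c_{(1)}|+|c_{(2)}|) + |c_{(3)}|(|n|+|c_{(1)}|+|c_{(2)}|)} \, \phi(c_{(3)}) \, n \, \psi(c_{(1)}) \otimes c_{(2)}.
\end{equation}
The pairing $\langle g , n \otimes c \rangle = (-1)^{|n||c|} g(c)(n)$ gives an identification of dg bimodules
\begin{equation}
\label{eq:adjunction}
\Hom(C,N^{\#}) = (N \otimes C)^{\#}.
\end{equation}
A \emph{twisting cochain} is a map $\tau : C \rightarrow \bar{R}$ of bidegree $(1,0)$ that vanishes on $1_{C}$ and satisfies $d\tau + \tau^{2} = 0$ in $\Hom(C,R)$.
\emph{Twisting by $\tau$} means replacing $d$ by $d + [\tau,-]$ on $\Hom(C,R)$ and on its dg bimodules. This operation commutes with taking dual bimodules.

The \emph{bar construction} $B^{+}(R) = \bigoplus_{\ell \geq 0} (s\bar{R})^{\otimes \ell}$, where $|s| = -1$, is spanned by the symbols $[r_{1}|\dots|r_{\ell}]$ of \emph{length} $\ell$.
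Its coproduct is deconcatenation, and its differential is the coderivation with components $[r] \mapsto -[dr]$ and $[r|r'] \mapsto (-1)^{|r|+1} [rr']$.
The map $\tau_{R} : B^{+}(R) \rightarrow R$ which sends $[r]$ to $-r$ and vanishes in the other lengths is a twisting cochain, and it is universal (see \cite{LV}, Section 2.2).
That is, if $C$ is conilpotent, then every twisting cochain $C \rightarrow R$ equals $\tau_{R} \circ \beta$ for a unique morphism of coaugmented dg coalgebras $\beta : C \rightarrow B^{+}(R)$.

\section{Hochschild (co)homology of augmented dg algebras}
\label{sec:hoch}

The normalized Hochschild complexes are
\[ CH^{\bullet}(R,N) = \Hom(B^{+}(R),N) \qquad \text{and} \qquad CH_{\bullet}(R) = R \otimes B^{+}(R), \]
both twisted by $\tau_{R}$.
We write $\delta$ for the differential of the first, and $CH^{\bullet}(R)$ for $CH^{\bullet}(R,R)$.
Convolution is the \emph{cup product} and \eqref{eq:cap} is the \emph{cap product}.
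By \eqref{eq:adjunction}, $CH_{\bullet}(R)^{\#} = CH^{\bullet}(R,R^{\#})$ as dg bimodules over $CH^{\bullet}(R)$.

Denote concatenation in $B^{+}(R)$ by juxtaposition.
A cochain $f \in CH^{\bullet}(R)$ defines an endomorphism $\hat{f}$ of $B^{+}(R)$, and the \emph{Gerstenhaber bracket} is expressed through it:
\begin{equation}
\label{eq:bracket}
\hat{f}(c) = (-1)^{(|f|-1)|c_{(1)}|} \, c_{(1)} \, [\overline{f(c_{(2)})}] \, c_{(3)},
\qquad
[f,f'] = f \circ \hat{f}' - (-1)^{(|f|-1)(|f'|-1)} f' \circ \hat{f}.
\end{equation}
The \emph{Connes operator} on $CH_{\bullet}(R)$ is
\begin{equation}
\label{eq:connes}
B_{R}(r \otimes c) = (-1)^{|c_{(2)}|(|r|-1+|c_{(1)}|)} \, 1 \otimes c_{(2)} \, [\bar{r}] \, c_{(1)}.
\end{equation}
These operations descend to (co)homology, where they form the \emph{Tamarkin-Tsygan calculus} of $R$ (see \cite{TT}, \cite{T}).
Thus $HH^{\bullet}(R)$ is a Gerstenhaber algebra, and $HH_{\bullet}(R)$ is a graded symmetric bimodule over it.
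If $i_{f}$ is the left cap product with $f$, the \emph{Lie action} is the graded commutator $L_{f} = [B_{R},i_{f}]$.

The \emph{dual calculus} consists of the same Gerstenhaber algebra and of the space $HH_{\bullet}(R)^{\#}$, with cap product $i_{f}^{\#}$, Connes operator $B_{R}^{\#}$ and Lie action $[B_{R}^{\#},i_{f}^{\#}] = -L_{f}^{\#}$.
By graded symmetry, $i_{f}^{\#}$ is the left action of $f$ on the dual bimodule.

\section{Koszul duality for the Tamarkin-Tsygan calculus}
\label{sec:dual}

Fix an Adams connected augmented dg algebra $A$, and set $C = B^{+}(A)$ and $E = C^{\#}$.
Both are finite dimensional in each weight, so $E^{\#} = C$.
As a graded algebra, $E$ is the tensor algebra on $W = (s\bar{A})^{\#}$, whose elements we call \emph{letters}.
The differential of a letter is $dw = d_{1}w + d_{2}w$, with $d_{1}w \in W$ and $d_{2}w \in W^{\otimes 2}$.
In what follows $N$ is any dg $E$-bimodule.

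\subsection{The comparison map}

Let $P$ be either $A$, or $C$ regarded as a graded algebra under concatenation.
Let $P \ctimes N$ be the graded space whose component of bidegree $u$ is $\prod_{v} P^{v} \otimes N^{u-v}$.
Factorwise multiplication makes $P \ctimes E$ an algebra and $P \ctimes N$ a bimodule over it.
Only finite sums occur, because $P$ is finite dimensional in each weight and its nonzero weights have the same sign.

\begin{fact}
\label{fact:identifications}
We have the following identifications, which respect the differentials when $P = A$.
\begin{itemize}
\item[(i)] $A \ctimes N = \Hom(A^{\#},N)$, by $(a \otimes n)(\lambda) = (-1)^{|a||n|} a(\lambda) n$.
Products become convolutions, and $\id \otimes T$ becomes composition with $T$.
\item[(ii)] $P \ctimes E = \Hom(C,P)$, by $(p \otimes e)(c) = e(c) p$.
Products become convolutions, and $T \otimes \id$ becomes composition with $T$.
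For $c \in C = E^{\#}$, we have $(\id \otimes c) \phi = (-1)^{|c||\phi|} \phi(c)$.
\item[(iii)] $P \ctimes E^{\#} = P \otimes C$, and the action of $P \ctimes E = \Hom(C,P)$ on it is \eqref{eq:cap}.
\end{itemize}
\end{fact}
Indeed, (i) and (ii) say that the coproduct of $A^{\#}$ and the product of $E$ are the transposes of the product of $A$ and the coproduct of $C$.
In (iii) the completion has no effect, since the weights of $P$ and $C$ have the same sign.
Moreover, \eqref{eq:adjunction} for $R = N = k$ shows that $E$ acts on $E^{\#} = C$ by \eqref{eq:cap}, and tensoring with $P$ gives the claim.

Let $X \in A \ctimes E$ correspond to $\tau_{A}$.
If $(a_{i})$ is a homogeneous basis of $\bar{A}$ and $(x^{i})$ is the basis of $W$ dual to $([a_{i}])$, then $X = - \sum_{i} a_{i} \otimes x^{i}$.
From now on $A \ctimes N$ carries the differential $d + [X,-]$.
By (ii) and (iii),
\begin{equation}
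\label{eq:targets}
A \ctimes E = CH^{\bullet}(A) \qquad \text{and} \qquad A \ctimes E^{\#} = CH_{\bullet}(A),
\end{equation}
with their cup and cap products.

By (i), $X$ is also a twisting cochain $A^{\#} \rightarrow E$, and $A^{\#}$ is conilpotent for weight reasons.
Hence $X = \tau_{E} \circ \beta$ for a morphism of coaugmented dg coalgebras $\beta : A^{\#} \rightarrow B^{+}(E)$.
We define
\[ \rho_{N} : CH^{\bullet}(E,N) \longrightarrow A \ctimes N, \qquad \rho_{N}(g) = g \circ \beta. \]
Composition with $\beta$ respects convolutions and untwisted differentials, and sends $\tau_{E}$ to $X$.
Therefore $\rho = \rho_{E}$ is a morphism of augmented dg algebras, and $\rho_{N}$ is a morphism of dg bimodules over $CH^{\bullet}(E)$, which acts on the target through $\rho$.

\subsection{Reduction to derivations}

Let $\cD(N) \subseteq CH^{\bullet}(E,N)$ be spanned by the cochains
\[ g = n + D \circ \tau_{E}, \]
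where $n \in N$ is viewed as a cochain supported in length zero, and $D : E \rightarrow N$ is a graded derivation of degree $|g|-1$.
This is a subcomplex.
Indeed, $\delta n = dn + [\tau_{E},n]$, and the last term is an inner derivation composed with $\tau_{E}$.
Applying $D$ to the equation $d\tau_{E} + \tau_{E}^{2} = 0$ gives $\delta(D \circ \tau_{E}) = [d,D] \circ \tau_{E}$.
Abbreviating $\id \otimes D$ to $D$, we have
\begin{equation}
\label{eq:rho}
\rho_{N}(n + D \circ \tau_{E}) = 1 \otimes n + DX.
\end{equation}

\begin{lemma}
\label{lemma:derivations}
The restriction of $\rho_{N}$ to $\cD(N)$ is bijective, and the inclusion $\cD(N) \subseteq CH^{\bullet}(E,N)$ is a quasi-isomorphism.
In particular, $\rho_{N}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
A derivation of $E$ is freely determined by its values on the $x^{i}$, so the first claim follows from \eqref{eq:rho}.

Write $B^{+}(E) = k \oplus sW \oplus U \oplus V$.
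Here $U$ is spanned by the symbols whose first entry is a word of at least two letters, and $V$ by the symbols $[w|e_{2}|\dots|e_{\ell}]$ with $w \in W$ and $\ell \geq 2$.
Erasing the first bar is a bijection $V \rightarrow U$.
Restriction identifies $\cD(N)$ with $\Hom(k \oplus sW,N)$, and the cochains of $\cD(N)$ vanish on $V$.
Hence
\[ Q = CH^{\bullet}(E,N)/\cD(N) = \Hom(U,N) \oplus \Hom(V,N) \]
as graded spaces, and the projection onto the second summand is restriction to $V$.

Let $h$ be a cochain vanishing on $k \oplus sW \oplus V$.
In the expression of $\delta h$ on $V$, all terms but three evaluate $h$ on $sW \oplus V$, so
\[ (\delta h)[w|e_{2}|\dots|e_{\ell}] = \pm\, h[we_{2}|e_{3}|\dots|e_{\ell}] \pm h[d_{2}w|e_{2}|\dots|e_{\ell}] \pm w \, h[e_{2}|\dots|e_{\ell}]. \]
Compared with the first term on the right, the argument of $h$ in the second has the same weight and one more letter, and in the third it has smaller absolute weight.
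The number of letters is bounded by the absolute weight.
We can therefore solve uniquely for $h$ in terms of an arbitrary $(\delta h)|_{V}$, by induction on the absolute weight and, within each weight, by descending induction on the number of letters.
In other words, the component $\Hom(U,N) \rightarrow \Hom(V,N)$ of the differential of $Q$ is bijective.

By surjectivity, each cocycle of $Q$ is cohomologous to one lying in $\Hom(U,N)$, and by injectivity the latter is zero. So $Q$ is acyclic.
\end{proof}

Now take $N = E$ and $N = E^{\#}$, and use \eqref{eq:targets}.
In the second case we obtain a quasi-isomorphism of dg bimodules $\rho_{E^{\#}} : CH_{\bullet}(E)^{\#} \rightarrow CH_{\bullet}(A)$.
Let $\sigma$ be its transpose.
Since $CH_{\bullet}(E)$ is finite dimensional in each weight, it is its own double dual, and the first half of the duality is established.

\begin{theorem}
\label{theorem:products}
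Let $A$ be an Adams connected augmented dg algebra over a field, with Koszul dual $E$.
Then
\[ \rho : CH^{\bullet}(E) \longrightarrow CH^{\bullet}(A) \]
is a quasi-isomorphism of augmented dg algebras, and
\[ \sigma : CH_{\bullet}(A)^{\#} \longrightarrow CH_{\bullet}(E) \]
is a quasi-isomorphism of dg bimodules over $CH^{\bullet}(E)$, acting on the source through $\rho$.
\end{theorem}

\subsection{The derivative of a geometric series}

In the algebra $C \ctimes E = \Hom(C,C)$, let $Y$ be the identity map of $C$, and let $y = \sum_{i} [a_{i}] \otimes x^{i}$ be the projection onto length one.
Both have degree zero.
The convolution power $y^{\ell}$ is the projection onto length $\ell$, so
\[ Y = 1 + y + y^{2} + \dots = (1-y)^{-1}. \]
Let $S : A \rightarrow C$ be the map $a \mapsto [\bar{a}]$, of degree $-1$, so that $(S \otimes \id) X = -y$.
For $z \in A \ctimes N$, put
\[ \hat{z} = Y \cdot (S \otimes \id)(z) \cdot Y \in C \ctimes N. \]
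Finally, let $t : E^{\#} \rightarrow k$ be evaluation at $1$, that is, the counit of $C$.

\begin{lemma}
\label{lemma:series}
\begin{itemize}
\item[(i)] If $N = E$, then $\hat{z}$ is the endomorphism of $C$ attached to the cochain $z$ in \eqref{eq:bracket}.
\item[(ii)] If $N = E^{\#}$, then $B_{A} z = 1 \otimes (\id \otimes t)(\hat{z})$.
\item[(iii)] For any $N$, if $g = n + D \circ \tau_{E}$ and $z = \rho_{N}(g)$, then $\hat{z} = (-1)^{|g|} DY$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $\hat{z}$ is the convolution of $\id_{C}$, $S \circ z$ and $\id_{C}$, which is the first formula of \eqref{eq:bracket}.

In (ii), let $z = a \otimes c$. Formula \eqref{eq:cap} with $\phi = \psi = \id_{C}$ gives
\[ \hat{z} = (-1)^{|c_{(3)}|(|a|-1+|c_{(1)}|+|c_{(2)}|)} \, c_{(3)} \, [\bar{a}] \, c_{(1)} \otimes c_{(2)}. \]
Applying the counit to the last factor gives the sum in \eqref{eq:connes}.

In (iii), equation \eqref{eq:rho} and $S(1) = 0$ give $(S \otimes \id)(z) = (-1)^{|D|} D (S \otimes \id) X = (-1)^{|g|} Dy$.
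Applying the derivation $D$ to $(1-y) Y = 1$ gives $DY = Y (Dy) Y$, and the claim follows.
\end{proof}

\subsection{The bracket and the Connes operator}

Consider first $N = E$.
Let $g = n + D \circ \tau_{E}$ and $g' = n' + D' \circ \tau_{E}$ belong to $\cD(E)$, and put $f = \rho(g)$, $f' = \rho(g')$ and $\kappa = (-1)^{|D||D'|}$.
The endomorphism $\hat{g}'$ of $B^{+}(E)$ takes values in positive lengths, and $\tau_{E} \circ \hat{g}'$ sends $c$ to $-\overline{g'(c)}$.
Since $D(1) = 0$, we get $g \circ \hat{g}' = - D \circ g'$, and so
\[ \rho(g \circ \hat{g}') = - D f'. \]
On the side of $A$, items (i) and (iii) of Lemma \ref{lemma:series} give
\[ f' \circ \hat{f} = (-1)^{|g|} (f' \otimes \id) DY = (-1)^{|g| + |g'||D|} D (f' \otimes \id) Y = - \kappa \, D f'. \]
Thus $\rho(g \circ \hat{g}') = \kappa \, f' \circ \hat{f}$.
Exchanging $g$ and $g'$ and using \eqref{eq:bracket}, we conclude that
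\begin{equation}
\label{eq:antilie}
\rho [g,g'] = \kappa \, f' \circ \hat{f} - f \circ \hat{f}' = - [\rho(g),\rho(g')].
\end{equation}

Consider next $N = E^{\#}$.
Let $g = n + D \circ \tau_{E}$ belong to $\cD(E^{\#}) \subseteq CH_{\bullet}(E)^{\#}$, and note that $tD = t \circ D$ is an element of $E^{\#} = C$.
The operator $B_{E}$ raises the length by one and $g$ vanishes in lengths at least two, so $B_{E}^{\#} g$ is supported in length zero.
There its value at $e \in E$ is $(-1)^{|g|} \langle g , 1 \otimes [\bar{e}] \rangle = -(-1)^{|g|} (De)(1)$.
Hence, by \eqref{eq:rho},
\[ \rho_{E^{\#}}(B_{E}^{\#} g) = -(-1)^{|g|} \, 1 \otimes tD. \]
On the side of $A$, items (ii) and (iii) of Lemma \ref{lemma:series}, followed by Fact \ref{fact:identifications}, (ii), give
\[ B_{A} \, \rho_{E^{\#}}(g) = (-1)^{|g|} \, 1 \otimes (\id \otimes tD)(Y) = (-1)^{|g|} \, 1 \otimes tD. \]
Therefore
\begin{equation}
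\label{eq:anticonnes}
\rho_{E^{\#}}(B_{E}^{\#} g) = - B_{A} \, \rho_{E^{\#}}(g).
\end{equation}
These two identities yield the second half of the duality.

\begin{theorem}
\label{theorem:calculus}
In the situation of Theorem \ref{theorem:products}, the isomorphisms induced by $\rho$ and $\sigma$ in (co)homology satisfy
\[ \rho[g,g'] = -[\rho(g),\rho(g')] \qquad \text{and} \qquad B_{E} \, \sigma = - \sigma B_{A}^{\#}. \]
Let $\Pi$ be multiplication by $(-1)^{m}$ in degree $m$.
Then $\Phi = \Pi \rho : HH^{\bullet}(E) \rightarrow HH^{\bullet}(A)$ is an isomorphism of augmented Gerstenhaber algebras.
The map $\Psi = \Pi \sigma : HH_{\bullet}(A)^{\#} \rightarrow HH_{\bullet}(E)$ is an isomorphism of graded bimodules along $\Phi$, and for all $g \in HH^{\bullet}(E)$,
\[ i_{g} \Psi = \Psi \, i_{\Phi(g)}^{\#}, \qquad B_{E} \Psi = \Psi B_{A}^{\#}, \qquad L_{g} \Psi = - \Psi L_{\Phi(g)}^{\#}. \]
Thus $(\Phi,\Psi)$ identifies the Tamarkin-Tsygan calculus of $E$ with the dual of that of $A$.
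\end{theorem}
\begin{proof}
By Lemma \ref{lemma:derivations}, every class has a representative in $\cD(E)$ or $\cD(E^{\#})$.
So \eqref{eq:antilie} and \eqref{eq:anticonnes} hold in (co)homology, and transposing the latter gives $B_{E} \, \sigma = - \sigma B_{A}^{\#}$.
The operator $\Pi$ preserves the augmentation and the cup and cap products, which have degree $0$.
It changes the sign of the bracket and of the Connes operator, which have degree $-1$.
Together with Theorem \ref{theorem:products}, this proves everything except the last identity, which follows from the two before it:
\[ L_{g} \Psi = [B_{E},i_{g}] \Psi = \Psi [B_{A}^{\#},i_{\Phi(g)}^{\#}] = - \Psi L_{\Phi(g)}^{\#}. \qedhere \]
\end{proof}

\begin{remark}
\label{remark:sign}
The morphism $\rho$ coincides with (4.2) of \cite{H}, by the uniqueness of $\beta$, and the sign in \eqref{eq:antilie} cannot be omitted for it.
To see this, let $\omega$ be the derivation multiplying each element by its weight, and consider the Euler cocycle $\varepsilon_{R} = -\omega \circ \tau_{R}$ for $R = A$ and $R = E$.
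By \eqref{eq:bracket}, $[\varepsilon_{R},f] = m f$ for every cochain $f$ of weight $m$.
Since $X$ has weight zero, $(\id \otimes \omega) X = -(\omega \otimes \id) X$, so $\rho(\varepsilon_{E}) = -\varepsilon_{A}$.
For $g$ of weight $m$ we thus have $\rho[\varepsilon_{E},g] = m \rho(g)$, whereas $[\rho(\varepsilon_{E}),\rho(g)] = -m \rho(g)$.
Outside characteristic $2$ these classes differ already for $A = k[x]$, with $x$ of bidegree $(0,1)$ and $\rho(g)$ the class of $x$.
The compatibility with brackets and Lie actions in \cite{H}, Thm. 4.4, should therefore be read up to this sign, or else for the pair $(\Phi,\Psi)$.
\end{remark}

\end{document}
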